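\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}{Assumption}[section]
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Tori and Chaos in Elliptic and Amplitude-Modulated Bursting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An elliptic burst begins after a delayed Hopf bifurcation and ends at a fold of limit cycles. If it ends at a toral folded node, then torus canards modulate its envelope. Averaging predicts the envelope in both cases, but it discards the phase of the spikes and does not identify the attractor. We determine the singular limit of the full return map, phase included, for analytic slow/fast systems with any number of fast variables, under a bound on the depth of the Hopf delay. After rescaling, the return map converges with all derivatives to an explicit map built from the two jumps of the layer problem, up to two rapidly rotating angles. With one slow variable, or with a toral folded node, the limit is a circle map. For two fast variables this gives a criterion that is sharp outside borderline cases. If the circle maps are all diffeomorphisms, then the attractor is an invariant torus for all small $\eps$. Otherwise it contains horseshoes for a set of values of $1/\eps$ of positive density. We exhibit elliptic and amplitude-modulated bursters that have the same averaged system and yet have, for all small $\eps$, either a torus or arbitrarily large entropy per burst. With more fast variables, the attractor can be a Smale--Williams solenoid.

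\medskip\noindent\textbf{Keywords}\quad Elliptic bursting, amplitude-modulated bursting, torus canard, toral folded node, delayed Hopf bifurcation, averaging, circle map, solenoid

\medskip\noindent\textbf{AMS subject classifications}\quad 34E17, 34C29, 37D45, 37E10, 37N25
\end{abstract}

%-----------------------------------------------------------
\section{Introduction}

Neurons, endocrine cells and intracellular calcium stores often burst, that is, they alternate between trains of rapid spikes and intervals of quiescence. These rhythms are modelled by slow/fast systems
\begin{equation}\label{eq:main}
\dot x=f(x,y,\eps),\qquad \dot y=\eps g(x,y,\eps),\qquad x\in\R^n,\quad y\in\R^k,\quad 0<\eps\ll1,
\end{equation}
and are classified by the bifurcations of the layer problem $\dot x=f(x,y,0)$ that start and stop the spikes \cite{Rinzel}. In an \emph{elliptic} burst, the trajectory drifts along a family of foci, passes through a delayed Hopf bifurcation, and jumps to a family of attracting limit cycles. It follows these cycles to a fold and then falls back to the foci.

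Vo \cite{Vo} showed by averaging that, with two slow variables, the fold of cycles can contain \emph{toral folded nodes}, near which torus canards \cite{Kramer} occur robustly. In a calcium model \cite{Politi} he found bursts that end at such a node, and called them \emph{amplitude-modulated bursts} (AMBs). He constructed their singular orbit, left the analysis of the global return open, and conjectured that AMBs with different envelopes are connected by torus doubling bifurcations.

For both kinds of burst, the basic question is which invariant set the singular orbit becomes when $\eps>0$. For square-wave bursting the answer is a stable periodic orbit, except in thin parameter windows \cite{Terman,LeeTerman}. Less is known in the elliptic case. The canonical model of \cite{Izhikevich} is rotationally symmetric, so that a periodic envelope gives an invariant torus. Without symmetry, Su, Rubin and Terman \cite{SRT} proved that bursting solutions exist by constructing an invariant region for the return map. Simulations of elliptic bursters and their transitions show tori as well as chaos \cite{Wojcik,Ju}. A.~and L.~Shilnikov \cite{SS} recently proposed a conceptual saddle-focus model, with a postulated global map, that displays both. To our knowledge, no theorem identifies the attractor of a general elliptic burster or of an AMB.

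The obstacle is the phase of the spikes. It survives the silent phase as the angle of an exponentially small oscillation about the focus. At each jump it displaces the slow variables by $\mathcal O(\eps)$, which is below the resolution of averaging. A burst lasts a time of order $1/\eps$, so this displacement changes the next phase by $\mathcal O(1)$. The return map must therefore be computed to accuracy $o(\eps)$ in the slow variables, through both the Hopf delay and the fold of cycles.

This article has three results. First, we carry out this computation and obtain the singular limit of the return map (Theorem \ref{thm:main}). It covers any $n\ge2$, regular folds with any $k\geq 1$, and toral folded nodes with $k=2$. In particular, it proves the existence of AMB attractors. Second, we classify the attractors when the limit is a circle map (Theorem \ref{thm:class}). Third, we show in explicit models that the averaged system does not determine the attractor, and that bursting can be chaotic for \emph{all} small $\eps$, away from any transition between regimes.

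The article is organized as follows. Section \ref{sec:limit} gives the assumptions, the limit theorem and the coefficients of the limit map. Section \ref{sec:class} contains the classification and Section \ref{sec:models} the models. We prove the limit theorem in Section \ref{sec:proof}, and discuss related work and open problems in Section \ref{sec:disc}.

%-----------------------------------------------------------
\section{Singular Limit of the Return Map}\label{sec:limit}

In Section \ref{sub:setup} we describe the singular burst. In Section \ref{sub:theorem} we state the limit theorem, and in Section \ref{sub:coeff} we list its coefficients.

\subsection{Setup of the Bursting Problem}\label{sub:setup}

Throughout, $f$ and $g$ are real analytic, $n\ge2$ and $k\ge1$. The burst starts over a point $y_+$ and ends over a point $y_-$. The subscripts $e$ and $c$ refer to equilibria and to cycles.

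\begin{ass}[Silent phase]\label{a:silent}
The layer problem has equilibria $x_e(y)$, with reduced flow $\psi_s$ generated by $G_e(y)=g(x_e(y),y,0)$, near a simple arc $\sigma_e=\{\psi_s(y_-):0\le s\le S\}$ that ends at $y_+$. Along $\sigma_e$, the matrix $D_xf$ has simple eigenvalues $\lambda,\bar\lambda$ with $\Im\lambda>0$, and its other eigenvalues have real part less than $\min(0,\Re\lambda)$. Moreover $\Re\lambda(y_-)<0<\Re\lambda(y_+)$, and
\[
I(s):=\int_0^s\Re\lambda(\psi_{s'}(y_-))\,ds'
\]
is negative for $0<s<S$ and vanishes at $s=S$.
\end{ass}

\begin{ass}[Depth of the delay]\label{a:delay}
There are $c_*>\max(-I)$ and real analytic functions $x_\eps=x_e+\mathcal O(\eps)$, holomorphic on a fixed complex neighbourhood of $\sigma_e$, on which
\[
f(x_\eps,y,\eps)-\eps\,Dx_\eps\, g(x_\eps,y,\eps)=\mathcal O(e^{-c_*/\eps}).
\]
\end{ass}

In analytic systems such functions exist for some $c_*>0$ \cite{Neishtadt}, so the assumption only limits the contraction accumulated before the Hopf point. It always holds if $x=x_e(y)$ is invariant. Some such limit is needed, because a buffer point can otherwise cut the delay short \cite{Neishtadt}.

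For a cycle of the layer problem, let $\omega=2\pi/\text{period}$ and let $G_c$ be the time average of $g$.

\begin{ass}[Active phase]\label{a:active}
There are hyperbolic attracting cycles over a simple arc $\sigma_c$ of the averaged flow $dy/ds=G_c$. This arc starts at $y_+$ with a cycle $\Gamma_+$ and reaches a cycle $\Gamma_-$ over $y_-$. The cycle $\Gamma_-$ is a non-degenerate fold: its Poincar\'e map has a simple multiplier $1$, generically unfolded by $y$, and all other multipliers lie inside the unit circle.

Near $y_-$ we choose slow coordinates $y=(y_1,y_\perp)$, centred at $y_-$, in which the cycles are parametrized by $(R,y_\perp)$, satisfy $y_1=-R^2$, and attract for $R<0$. The desingularized averaged flow is then $R'=G_{c,1}$, $y_\perp'=-2R\,G_{c,\perp}$. We assume one of the following.
\begin{itemize}
\item[(F)] \emph{Regular fold:} $G_{c,1}\ne0$ at $\Gamma_-$.
\item[(N)] \emph{Toral folded node:} $k=2$, and $\Gamma_-$ is a stable node of the desingularized flow whose eigenvalue ratio $\mu\in(0,1)$ satisfies $\nu:=1/\mu\notin\mathbb N$. The arc $\sigma_c$ lies on neither of the two analytic invariant curves through the node.
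\end{itemize}
\end{ass}

Case (N) says that $\sigma_c$ is a typical orbit in the funnel of the node. This is the configuration of the singular AMB in \cite[Section 6.2]{Vo}.

\begin{ass}[Jumps]\label{a:jumps}
Over $y_-$, every layer orbit that leaves $\Gamma_-$ converges to $x_e(y_-)$ and does not lie in its strong stable manifold. Over $y_+$, every non-constant orbit in the unstable manifold of $x_e(y_+)$ converges to $\Gamma_+$.
\end{ass}

For $y$ near $y_-$, let $Q_e(y)$ be the point of its reduced orbit at which the integral of $\Re\lambda$ returns to zero. For $y$ near $y_+$, let $Q_c(y)$ be the point at which its averaged orbit reaches the fold. The singular return map $Q=Q_c\circ Q_e$ fixes $y_-$.

\begin{ass}[Stability]\label{a:stable}
The spectral radius of $DQ(y_-)$ is less than one.
\end{ass}

If $k=1$, or in case (N), then $Q_c$ is constant and this assumption is automatic.

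\subsection{Limit Theorem for the Return Map}\label{sub:theorem}

We use a cross-section $\Sigma$ to the downward jump, with coordinates $(\vartheta,\eta,u)\in S^1\times\R^k\times\R^{n-2}$. Here $\vartheta$ is the phase at which the orbit leaves $\Gamma_-$, and $\eps\eta$ is the displacement of the slow variables from a reference point $Y_\eps$. For $\Omega=(\Omega_1,\Omega_2)$, define
\begin{equation}\label{eq:T}
\begin{gathered}
\zeta=\eta+b_-(\vartheta,u),\qquad W=W_-(\vartheta,u)+\ell_e\zeta+i\Omega_1,\qquad \xi=M_e\zeta+b_+(W),\\
T_\Omega(\vartheta,\eta,u)=\big(\Theta_+(W)+\ell_c\xi+\Omega_2,\ M_c\xi,\ 0\big).
\end{gathered}
\end{equation}
The coordinates and coefficients are specified in Section \ref{sub:coeff}. The coefficients are independent of $\eps$, and $T_\Omega$ is $2\pi$-periodic in $\Omega_1$ and $\Omega_2$.

\begin{theorem}[\textbf{Singular Limit of the Return Map}]\label{thm:main}
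Under Assumptions \ref{a:silent}--\ref{a:stable}, there are $\delta>0$, points $Y_\eps\to y_-$, a $C^1$ function $\Omega(\eps)$ and a norm on $\R^k$ with the following properties. For small $\eps$, the first return map $\Pi_\eps$ of \eqref{eq:main} takes $\Sigma=\{\|\eps\eta\|\le\delta,\ |u|\le\delta'\}$ into itself, where $\delta'>0$ is a fixed constant, and:
\begin{enumerate}[(i)]
\item For every $r$ and $C$, we have $\Pi_\eps-T_{\Omega(\eps)}\to0$ in $C^r$ on $\{\|\eta\|\le C,\ |u|\le\delta'\}$ as $\eps\to0$.
\item For a large fixed $C$, the solid torus $\mathcal V=\{\|\eta\|\le C,\ |u|\le\delta'\}$ is mapped into its interior, and every orbit in $\Sigma$ enters $\mathcal V$.
\item As $\eps\to0$,
\[
\frac{d\Omega}{d(1/\eps)}\to\varpi:=\Big(\int_{\sigma_e}\Im\lambda\,ds,\ \int_{\sigma_c}\omega\,ds\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{sec:proof}.
\end{proof}

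We call $\Lambda_\eps=\bigcap_{j\ge0}\Pi_\eps^j(\mathcal V)$ the \emph{bursting attractor}. Its orbits follow the singular burst, and it attracts a neighbourhood whose size is independent of $\eps$.

\subsection{Coefficients of the Limit Map}\label{sub:coeff}

\paragraph{Slow phases.} Let $\Phi(y)$ be the integral of $\omega\,ds$ along the averaged orbit from $y$ to the fold. With $S$ held fixed, set
\[
M_e=D\psi_S(y_-),\quad \ell_e=D_y\!\int_0^S\!\lambda(\psi_s(y))\,ds\,\Big|_{y_-},\quad M_c=DQ_c(y_+),\quad \ell_c=D\Phi(y_+).
\]
The analyticity of $Q_c$ and $\Phi$ is part of Lemma \ref{l:fold}.

\paragraph{Upward jump.} Putting $y=y_\pm+\eps\tilde y$ and letting $\eps\to0$ gives the \emph{inner systems}
\begin{equation}\label{eq:inner}
\dot x=f(x,y_\pm,0),\qquad \dot{\tilde y}=g(x,y_\pm,0).
\end{equation}
Let $z$ be the complex coordinate of $x-x_e(y)$ along an eigenvector of $\lambda(y)$, chosen analytically along $\sigma_e$. An inner orbit has \emph{focus data} $(W,\zeta)\in(\mathbb C/2\pi i\mathbb Z)\times\R^k$ if it tends to the focus with
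\[
z(t)=e^{W+\lambda t+o(1)},\qquad \tilde y(t)=\zeta+tG_e+o(1).
\]
Here $t\to+\infty$ over $y_-$, and $t\to-\infty$ over $y_+$. Over $y_+$, each $(W,\zeta)$ determines one orbit. Parametrize $\Gamma_+$ by $\theta$ with $\dot\theta=\omega$, and let $w(\theta)$ be the zero-mean solution of $\omega w'=g-G_c$. As $t\to+\infty$, this orbit satisfies
\[
x(t)=\Gamma_+(\Theta+\omega t)+o(1),\qquad \tilde y(t)=\xi+tG_c+w(\Theta+\omega t)+o(1).
\]
The relations $\Theta=\Theta_+(W)$ and $\xi=\zeta+b_+(W)$ define the real analytic functions $\Theta_+$ and $b_+$.

\paragraph{Downward jump.} Fix a large integer $N$. Lemma \ref{l:normal} gives coordinates $(\theta,R,Y,v)$ near $\Gamma_-$, with $Y=y+\mathcal O(\eps)$, in which
\begin{equation}\label{eq:normal}
\begin{aligned}
\dot\theta&=\omega+\mathcal O(|v|+\mm^N),&\qquad \dot R&=Up+\mathcal O(|v|+\mm^N),\\
\dot Y&=\eps\big(G+\mathcal O(|v|+\mm^N)\big),& \dot v&=\big(B+\mathcal O(|v|+\mm)\big)v+\mathcal O(\mm^N).
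\end{aligned}
\end{equation}
Here $p=Y_1+R^2$ and $\mm=|p|+|\eps|$. The functions $\omega$, $G$ and $U>0$ depend only on $(R,Y,\eps)$. Write $\tilde Y=\tilde y+\partial_\eps Y|_{\eps=0}$, and fix a small $R_0>0$. By Lemma \ref{l:exit}, for each $\vartheta\in S^1$ exactly one inner orbit leaves $\Gamma_-$ with
\begin{equation}\label{eq:family}
\theta(R)+\int_R^{R_0}\frac{\omega\,dR}{UR^2}\to\vartheta,\qquad \tilde Y(R)+\int_R^{R_0}\frac{G\,dR}{UR^2}\to0\qquad(R\downarrow0).
\end{equation}
Let $(\theta_*,\tilde Y_*,v_*)(\vartheta)$ be its coordinates at $R=R_0$. The section $\Sigma$ lies in $\{R=R_0\}$, and its coordinates are given by
\[
\theta=\theta_*(\vartheta),\qquad Y=Y_\eps+\eps\big(\tilde Y_*(\vartheta)+\eta\big),\qquad v=v_*(\vartheta)+u.
\]
Finally, $(W_-,b_-)(\vartheta,u)$ are the focus data of the inner orbit that starts at $R=R_0$ with $(\theta,\tilde Y,v)=(\theta_*,\tilde Y_*,v_*+u)$. They exist for small $u$ by Assumption \ref{a:jumps}.

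\begin{remark}\label{r:shift}
The choice of time origin on these orbits does not affect $T_\Omega$. This follows from the identities $M_eG_e(y_-)=G_e(y_+)$, $\ell_eG_e(y_-)=\lambda(y_+)-\lambda(y_-)$, $M_cG_c(y_+)=0$ and $\ell_cG_c(y_+)=-\omega(y_+)$.
\end{remark}

%-----------------------------------------------------------
\section{Classification of Bursting Attractors}\label{sec:class}

In this section we assume that $k=1$ or that (N) holds, so that $M_c=0$. These are the classical elliptic bursters and the AMBs. Then $T_\Omega(\vartheta,0,0)=(h_\Omega(\vartheta),0,0)$, where $h_\Omega$ is an analytic circle map. We call $h_\Omega$ the \emph{burst map} and use the same symbol for a lift. Its degree $m$ does not depend on $\Omega$.

\begin{theorem}[\textbf{Classification of Bursting Attractors}]\label{thm:class}
The following hold for all sufficiently small $\eps$.
\begin{enumerate}[(a)]
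\item If $|m|=1$ and $h_\Omega'(\vartheta)\neq0$ for all $(\vartheta,\Omega)$, then $\Lambda_\eps$ is a $C^r$ circle, for any prescribed $r$. The flow has an attracting invariant torus if $m=1$, and a Klein bottle if $m=-1$.
\item If $|h_\Omega'|<1$ for all $(\vartheta,\Omega)$, then $\Lambda_\eps$ is a stable fixed point. If $|h'_\Omega|>1$ for all $(\vartheta,\Omega)$, then $\Lambda_\eps$ is a uniformly hyperbolic Smale--Williams solenoid of degree $m$.
\item Let $m=1$ and $J\ge2$. If the oscillation of $h_\Omega-\mathrm{id}$ exceeds $2\pi(J+2)$ for all $\Omega$, then a compact invariant subset of $\Lambda_\eps$ factors onto the full shift on $J$ symbols. In particular, $\Pi_\eps$ has topological entropy at least $\log J$.
\item Let $m=1$ and $\varpi_1/\varpi_2\notin\mathbb Q$. Suppose that $h'_\Omega(\vartheta)<0$ for some $(\vartheta,\Omega)$. Then there are $l_1,l_2>0$ such that every interval of length $l_1$ of large values of $1/\eps$ contains an interval of length $l_2$ on which an iterate of $\Pi_\eps$ has a horseshoe as in (c).
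\end{enumerate}
\end{theorem}

\begin{proof}
The image of $T_\Omega$ lies in $\{\eta=u=0\}$. Hence $\Pi_\eps(\mathcal V)$ lies in any prescribed tube $\{\|\eta\|,|u|\le d\}$ for small $\eps$. Divide $\eta$ and $u$ by $d$. If first $d$ and then $\eps$ is small, the restriction of $\Pi_\eps$ to the tube is an embedding that is arbitrarily $C^r$-close to $(h_{\Omega(\eps)}(\vartheta),0,0)$. The maps $h_\Omega$ form a compact family.

Parts (a) and (b) are now the standard results for solid-torus embeddings that are $C^r$-close to a circle map. A diffeomorphism gives an attracting invariant circle by the annulus principle \cite{AS}, a contraction gives a fixed point, and an expanding map gives a solenoid \cite{TS}; see \cite[Chapters 4 and 12]{SSTC}.

(c) There is an interval $[\vartheta_1,\vartheta_2]$ of length at most $\pi$ with $|h_\Omega(\vartheta_2)-h_\Omega(\vartheta_1)|>2\pi(J+1)+\pi$. Its image covers $J$ of its $2\pi$-translates, with a uniform margin. Consider the part of the tube over this interval. Let $V_j$ consist of those of its points whose lifted $\Pi_\eps$-image lies over the $j$th translate. The sets $V_1,\dots,V_J$ are compact and disjoint. Every path joining the two ends of this part of the tube contains, for each $j$, a subpath in $V_j$ whose image again joins the two ends. Nested subpaths therefore realize every itinerary.

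(d) Fix $\Omega_1$ for which $h_\Omega$ is not monotone. The rotation numbers of a degree-one map form a closed interval whose endpoints depend continuously on the map \cite[Chapter 3]{ALM}. We can thus choose $\Omega_2$ so that the upper endpoint is irrational.

If $h_\Omega$ had no periodic point, a monotone map would semiconjugate it to an irrational rotation \cite{AK}. Since $h_\Omega$ is not injective, some fibre would be a non-trivial interval, and hence a wandering interval. Analytic circle maps have no wandering intervals \cite[Chapter IV, Theorem A]{MS}. So $h_\Omega$ has both a rational and an irrational rotation number, and the oscillation of $h_\Omega^j-\mathrm{id}$ tends to infinity with $j$.

Fix $j$ for which this oscillation exceeds $8\pi$. The same holds on an open set of $\Omega$, and there the proof of (c) applies to $\Pi_\eps^j$. By Theorem \ref{thm:main}(iii), $\Omega$ is asymptotic on bounded intervals of $1/\eps$ to an irrational linear flow on the two-torus. That flow visits every open set with bounded gaps.
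\end{proof}

\begin{corollary}[\textbf{Torus or Chaos}]\label{cor:planar}
Let $n=2$ and $h_{\min}'=\min_{\vartheta,\Omega}h_\Omega'(\vartheta)$. If $h'_{\min}>0$, then the flow attractor is an invariant torus for all small $\eps$. If $h'_{\min}<0$ and $\varpi_1/\varpi_2\notin\mathbb Q$, then $\Lambda_\eps$ has positive entropy for a set of values of $1/\eps$ of positive lower density.
\end{corollary}

\begin{proof}
It suffices to show that $m=1$. In the plane, the orbits of each jump fill the disc bounded by the cycle, punctured at the focus. Each jump therefore has degree $+1$ or $-1$, according to whether the cycle and the focus turn in the same or in opposite senses. These senses are constant along $\sigma_c$ and $\sigma_e$, so the two degrees agree.
\end{proof}

\begin{remark}
In case (N), the proof of Lemma \ref{l:fold} also describes the envelope on $\Lambda_\eps$. Within $\mathcal O(\sqrt\eps)$ of the node, the deviation of $R$ from the weak canard has size $\eps^{\nu/2}$ and is asymptotic to a Hermite function with $\lceil\nu\rceil$ simple zeros. The envelope thus makes $\lfloor(1+\mu)/(2\mu)\rfloor$ full small oscillations there. This is the number $s_{\max}$ of \cite{Vo}.
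\end{remark}

%-----------------------------------------------------------
\section{Application to Model Bursters}\label{sec:models}

We now compute the burst map in three models. In each of them the origin of the fast space is invariant, so Assumption \ref{a:delay} holds.

\subsection{Canonical Bursters with Phase-Dependent Drift}

We add to the canonical model of \cite{Izhikevich} a slow term that depends on the phase:
\begin{equation}\label{eq:canon}
\dot z=(y_1+i\omega)z+2|z|^2z-|z|^4z,\qquad \dot y=\eps\big(g^0(|z|^2,y)+\kappa\,\mathbf e\,\Re z\big),
\end{equation}
where $z\in\mathbb C$ and $\mathbf e\in\R^k$. The layer problem, the reduced flow and the averaged flow are all independent of $\kappa$. The fold is at $y_1=-1$, and we take $R=1-|z|^2$. We consider two choices of $g^0$.

\emph{An elliptic burster.} Let $k=1$ and $g^0=\frac12-|z|^2$. Then $y_\pm=\pm1$, and case (F) holds.

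\emph{An AMB.} Let $k=2$ and
\[
g^0=g^1+e^{-K|z|^2}\big((1,-1)-g^1\big),\qquad g^1=\big(7(1-|z|^2)-5y_2,\ 1\big).
\]
The silent drift is $(1,-1)$. As $K\to\infty$, the desingularized averaged flow tends to $R'=5y_2-7R$, $y_2'=-2R$. This flow has a node with eigenvalues $-2$ and $-5$, and weak eigendirection $R=y_2$. In the limit, the silent phase runs from $(-1,0)$ to $(1,-2)$. The active phase starts at $(R,y_2)=(-\sqrt2,-2)$, inside the invariant sector $0<R/y_2<1$. Thus case (N) holds for large $K$, which we fix.

In both models $\lambda(y_\pm)=\pm1+i\omega$, and $\ell_e$ is real. By Remark \ref{r:shift}, the forms $\ell_e$ and $\ell_c$ are non-zero. We fix $\mathbf e$ with $\ell_e\mathbf e\ne0$ and $\ell_c\mathbf e\ne0$.

\begin{proposition}\label{p:canon}
In both models, the following hold for all $\omega>0$ outside a discrete set. If $|\kappa|$ is small, then the attractor is an invariant torus for all small $\eps$. If $\kappa$ is large, then $\Pi_\eps$ has entropy at least $\log(c\kappa)$ for all small $\eps$, where $c>0$ is independent of $\kappa$.
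\end{proposition}

\begin{proof}
Let $r_-(t)$ and $r_+(t)$ be the radii $|z|$ along the two jumps, with $r_+\sim e^t$ as $t\to-\infty$. Put
\[
c_\pm=\frac i\omega\int_{-\infty}^\infty\dot r_\pm(t)e^{i\omega t}\,dt,\qquad \beta(\vartheta)=\kappa\Re(c_-e^{i\vartheta}).
\]
By Lemma \ref{l:exit} we may use polar coordinates in \eqref{eq:family}. Up to a shift of $\vartheta$, the downward orbits are then $z=r_-(t)e^{i(\omega t+\vartheta)}$. The upward orbits are $z=r_+(t+\Re W)e^{i(\omega t+\Im W)}$. Integrating $\kappa\Re z$ by parts gives, up to additive constants,
\begin{gather*}
W_-=i\vartheta,\qquad b_-=\beta(\vartheta)\mathbf e,\qquad \Theta_+=\Im W,\\
b_+=(G_c-G_e)(y_+)\Re W+\kappa\,\mathbf e\,\Re\big(c_+e^{i(\Im W-\omega\Re W)}\big).
\end{gather*}
Therefore, after translating $\Omega$,
\begin{equation}\label{eq:hcanon}
h_\Omega(\vartheta)=\vartheta+\Omega_2+C_1\beta(\vartheta)+\kappa(\ell_c\mathbf e)\Re\Big(c_+e^{i(\vartheta+\Omega_1-\omega(\ell_e\mathbf e)\beta(\vartheta))}\Big),
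\end{equation}
where $C_1$ is independent of $\kappa$. For small $\kappa$ we have $h_\Omega'>0$, and Theorem \ref{thm:class}(a) applies.

The function $\dot r_+$ is positive and decays exponentially at both ends. Its Fourier transform is analytic and non-zero at $0$, so $c_+\ne0$ outside a discrete set of $\omega$. If $c_-=0$, the oscillation of $h_\Omega-\mathrm{id}$ is $2\kappa|c_+\ell_c\mathbf e|$. If $c_-\ne0$, then near a zero of $\beta$ the exponent in \eqref{eq:hcanon} makes a full turn on an interval of length $\mathcal O(1/\kappa)$, on which $\beta$ changes by $\mathcal O(1)$. In both cases the oscillation is at least $2\kappa|c_+\ell_c\mathbf e|-\mathcal O(1)$, uniformly in $\Omega$. Theorem \ref{thm:class}(c) applies.
\end{proof}

\subsection{A Uniformly Hyperbolic Burster}

Let $m\ge2$, $z_1,z_2\in\mathbb C$, $y\in\R$ and $P=y+2|z_1|^2-|z_1|^4$. Consider
\begin{equation}\label{eq:sol}
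\begin{aligned}
\dot z_1&=(i\omega+P)z_1+(1-y^2)P^2z_2,\\
\dot z_2&=(i\omega-\tfrac12)z_2+(1-y^2)P^2z_1+z_1^m,\\
\dot y&=\eps e^{ay}(1-2|z_1|^2).
\end{aligned}
\end{equation}

\begin{proposition}
There is $a\in\R$ such that, for small $\omega>0$ and all sufficiently small $\eps$, the bursting attractor of \eqref{eq:sol} is a Smale--Williams solenoid of degree $m$.
\end{proposition}

\begin{proof}
The linear part at the origin is $i\omega$ plus the real symmetric matrix with diagonal entries $y,-\frac12$ and off-diagonal entry $(1-y^2)y^2$. For $|y|\le1$ this matrix has distinct eigenvalues. The smaller is at most $-\frac12$. The larger, $\Re\lambda$, has the sign of $y$, as the determinant and trace show. Choose $a$ with $\int_{-1}^1e^{-ay}\Re\lambda\,dy=0$. Then Assumption \ref{a:silent} holds with $y_\pm=\pm1$. The leading mode is $z_2$ at $y_-$ and $z_1$ at $y_+$.

The coupling vanishes to second order on $P=0$. Hence the cycles $P=0$, $z_2=z_1^m/(\frac12+i(m-1)\omega)$, have the same fold as in \eqref{eq:canon}, and case (F) holds.

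At $y=\pm1$ the equation for $z_1$ decouples. On the downward orbit $z_1=r_-(t)e^{i(\omega t+\vartheta)}$, the coefficient of the leading mode is
\[
e^{im\vartheta}\int_{-\infty}^\infty e^{t/2}r_-(t)^me^{i(m-1)\omega t}\,dt,
\]
which is non-zero for small $\omega$. So Assumption \ref{a:jumps} holds, $W_-=im\vartheta+\text{const}$, and $b_-$ is constant. On the upward jump, $\Theta_+=\Im W+\text{const}$, and $b_+$ depends only on $\Re W$. Thus $h_\Omega(\vartheta)=m\vartheta+\text{const}$, and Theorem \ref{thm:class}(b) applies.
\end{proof}

%-----------------------------------------------------------
\section{Proof of the Limit Theorem}\label{sec:proof}

We let $(\vartheta,\eta,u)$ vary in a thin \emph{complex} neighbourhood of a compact real set. Its width is independent of $\eps$ and is reduced finitely many times. By Cauchy's estimates, uniform convergence on this neighbourhood gives convergence of all derivatives. Each limit map below is real analytic, so it sends thin neighbourhoods to thin neighbourhoods. Time is real unless stated otherwise. We write $o_*(1)$ for a quantity that tends to zero when first $\eps\to0$ and then an auxiliary time $t_0\to\infty$.

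\subsection{Normal Coordinates}

The first lemma is a normal form of classical type \cite{Iooss}. The point to check is that the remainder vanishes to high order on the whole manifold of cycles.

\begin{lemma}\label{l:normal}
For each $N$ there are coordinates near $\Gamma_-$, analytic also in $\eps$, in which \eqref{eq:normal} holds. At $\eps=0$ the cycles are given by $p=v=0$. On them, $\omega$ is the frequency, $G=G_c$, and $\dot v=B(\theta,R,Y)v$ is exponentially stable. Moreover,
\[
Y=y-\eps w(\theta)+\eps c(y)+\mathcal O(\eps\mm)
\]
for some function $c$. The same holds along any compact subarc of $\sigma_c$ that avoids the fold, with $R$, $p$ and $c$ absent and $v\in\R^{n-1}$.
\end{lemma}

\begin{proof}
Write the cycles as $x=\Gamma(\theta,R,y_\perp)$, with $\theta$ advancing at a uniform rate $\omega_0(R,y_\perp)$. On $\Gamma_-$, the vectors $\partial_\theta\Gamma$ and $\partial_R\Gamma$ span the centre bundle. Complete them by an analytic frame $E$; this is possible because oriented bundles over a circle are trivial. Put $x=\Gamma+Ev$. Then
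\[
\dot\theta=\omega_0+\mathcal O(\mm+|v|),\qquad \dot R=\mathcal O(\mm+|v|),\qquad \dot v=Bv+\mathcal O(\mm+|v|^2),
\]
and $B$ carries the stable multipliers at $\Gamma_-$. We expand all functions in $(p,\eps)$, with coefficients depending on $(\theta,R,y_\perp)$. We give $p$ weight $1$ and $\eps$ weight $2$, and note that $\dot p=2R\dot R+\eps g_1$.

First we seek a graph $v=V(\theta,R,y,\eps)$ that is invariant up to weight $2N$. The coefficient $V_1$ of $p$ solves $\omega_0\partial_\theta V_1-BV_1=(\text{known terms})+R\cdot(\text{quadratic polynomial in }V_1)$. Each later coefficient solves a linear equation with operator $\omega_0\partial_\theta-B+\mathcal O(R)$. The operator $\omega_0\partial_\theta-B$ is invertible on periodic functions holomorphic in a thin strip. So all these equations are solvable for small $R$. Replace $v$ by $v-V$. This gives the last equation of \eqref{eq:normal}, after changing $B$ by $\mathcal O(R)$.

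Next we remove the dependence on $\theta$ at $v=0$. The weight-one term of $\dot R$ is $u_1(\theta)p$. Let $\bar u_1$ be the mean of $u_1$. The substitution $R\mapsto R+b(\theta)p$ with
\[
1+2Rb=\exp\Big(-\frac{2R}{\omega_0}\int_0^\theta(u_1-\bar u_1)\,d\theta\Big)
\]
turns this term into $\bar u_1p$. The Floquet exponent near zero is $2\bar u_1R$, so $\bar u_1>0$ by Assumption \ref{a:active}.

Now proceed by increasing weight, treating at each weight first $y$, then $R$, then $\theta$. A term $a(\theta)p^i\eps^l$ is replaced by its mean by adding $b(\theta)p^i\eps^l$ to the variable concerned, where $b$ has mean zero and
\[
(\omega_0\partial_\theta+2i'\bar u_1R)\,b=\bar a-a,\qquad i'\in\{i-1,i\}.
\]
This equation is solvable for small $R$. Apart from the intended term, each substitution changes only terms of higher weight, or terms of the same weight in a later equation. For $y$ we always have $l\ge1$, so $\dot y$ remains divisible by $\eps$. The first correction to $y$ is $-\eps w$. We stop at weight $2N+2$.

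The equation for $R$ now has right-hand side $p(\bar u_1+\mathcal O(p))+\mathcal O(\eps)$, up to the remainders. By the Weierstrass preparation theorem, this equals $U\cdot(R^2+a_1R+a_2)$, where $a_1(Y,\eps)$ and $a_2(Y,\eps)-Y_1$ are $\mathcal O(\eps)$. Completing the square shifts $R$ and $Y_1$ by $\mathcal O(\eps)$ and gives $Up$. Away from the fold, the same proof applies with $R$ and $p$ omitted.
\end{proof}

A periodic quadratic Lyapunov function shows that the contraction in $v$ persists if $Y$ and $R$ vary slowly, $\Im\theta$ is small, and time runs along a path with nearly real direction. We use this repeatedly.

\begin{lemma}\label{l:exit}
For $\vartheta$ in a complex strip, exactly one inner orbit satisfies \eqref{eq:family} and $v=\mathcal O(R^{2N})$. It is holomorphic in $\vartheta$, and $\theta_*$ is a diffeomorphism for small $R_0$. Any other coordinates that put the inner system in the form \eqref{eq:normal} give the same family, up to translations of $\vartheta$ and $\tilde y$.
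\end{lemma}

\begin{proof}
Here $p=R^2$, and we use $R$ as the independent variable. Contraction keeps $v=\mathcal O(R^{2N})$. The left-hand sides of \eqref{eq:family} then have derivatives $\mathcal O(R^{2N-4})$. For existence, impose the limiting values and $v=0$ at $R=R_1$, and let $R_1\to0$ along a subsequence.

For two such orbits, let $\Delta(R)$ be the supremum of the difference of their phases on $(0,R]$. Their $v$-components differ by $\mathcal O(R^{2N}\Delta)$, and hence $\Delta\le CR^{2N-3}\Delta$. This proves uniqueness. The construction is holomorphic in $\vartheta$ and gives $\theta_*-\mathrm{id}=\mathcal O(R_0^{2N-3})$ in a strip.

For the last claim, expand the transition between two coordinate systems in powers of $R$ at $v=0$. Consider its $R$-, $\theta$- and $\tilde Y$-components in turn. The lowest $\theta$-dependent term of each would be annihilated by $\omega\partial_\theta$, which is impossible. So the transition commutes with rotations to high order. It therefore preserves the limiting differences of $\theta$ and of $\tilde Y$ between orbits compared at equal $R$.
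\end{proof}

\subsection{The Silent Phase}

\begin{lemma}\label{l:silent}
There are real functions $Q_e^\eps(Y)$ and $\Psi^\eps(Y)$, analytic in $(Y,\eps)$ near $(y_-,0)$, with $Q_e^0=Q_e$ and $\Psi^0(y_-)=\varpi_1$, such that the following holds. Let $Y$ be real and tend to $y_-$ as $\eps\to0$. Start \eqref{eq:main} at $(x,Y+\eps\tilde y)$, where the inner orbit through $(x,\tilde y)$ has focus data $(W,\zeta)$.

Then there is a time $t_\eps$, depending only on $Y$ and $\eps$, such that on bounded time intervals around $t_\eps$ the pair $\big(x,(y-Q_e^\eps(Y))/\eps\big)$ is $o(1)$-close to the inner orbit over $y_+$ with focus data
\[
\big(W+\ell_e\zeta+i\Psi^\eps(Y)/\eps,\ M_e\zeta\big).
\]
\end{lemma}

\begin{proof}
Since $D_xf$ is invertible, Assumption \ref{a:delay} gives $x_\eps=x_e+\eps x^1+\mathcal O(\eps^2)$, with $x^1$ independent of $\eps$. Put $X=x-x_\eps(y)$. Because $\lambda$ is simple, a linear change of $X$, depending on $y$ and affine in $\eps$, yields
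\begin{align*}
\dot z&=\lambda_\eps(y)z+\mathcal O\big(\eps^2|X|+|X|^2+e^{-c_*/\eps}\big),\\
\dot X_s&=B_e(y)X_s+\mathcal O\big(\eps|X|+|X|^2+e^{-c_*/\eps}\big),\\
\dot y&=\eps\big(G_\eps(y)+\mathcal O(\eps^2+|X|)\big).
\end{align*}
Here $X_s$ is the strong stable component, $\lambda_\eps=\lambda+\eps\lambda^1$ and $G_\eps=G_e+\eps G^1$. The conjugate mode $z^*$, which is independent of $z$ for complex data, satisfies the conjugate equation and is treated in the same way.

Let $y^\circ(t)$ solve $\dot y=\eps G_\eps(y)$ with $y^\circ(0)=Y$. Define $t_\eps\approx S/\eps$, $\Psi^\eps$ and $Q_e^\eps$ by
\[
\int_0^{t_\eps}\lambda_\eps(y^\circ)\,dt=i\Psi^\eps/\eps,\qquad Q_e^\eps=y^\circ(t_\eps).
\]
They exist by the implicit function theorem, since $\Re\lambda(y_+)>0$. Put $a(t)=\exp\int_0^t\Re\lambda_\eps(y^\circ)\,dt$. By Assumptions \ref{a:silent} and \ref{a:delay}, there are $c>0$ and $c'<c_*$ with
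\[
e^{-c'/\eps}\le a(t)\le C\big(e^{-ct}+e^{-c(t_\eps-t)}\big),\qquad 0\le t\le t_\eps.
\]

Write $y=y^\circ+\eps\hat y$. On $[0,t_0]$ the solution converges to the inner orbit. Thus at $t=t_0$ we have $\hat y=\zeta+o_*(1)$, $z=e^{W+\lambda(y_-)t_0}(1+o_*(1))$ and $X_s/a=o_*(1)$.

On $[t_0,t_\eps-t_0]$ we have $\int a\,dt=o_*(1)$. As long as $\hat y$ and $X/a$ are bounded, Gronwall's inequality gives
\[
\hat y(t)=D\psi_{\eps t}(y_-)\zeta+o_*(1).
\]
The spectral gap gives $X_s/a=o_*(1)$. The remainder in the $z$-equation, divided by $a$, has integral $o_*(1)$. Also $\lambda_\eps(y)=\lambda_\eps(y^\circ)+\eps D\lambda(y^\circ)\hat y+\mathcal O(\eps^2)$. Variation of constants now shows that $z/a$ stays bounded, independently of $t_0$. This closes the bootstrap, and at $t=t_\eps-t_0$ it gives
\[
z=\exp\big(W+\ell_e\zeta+i\Psi^\eps/\eps-\lambda(y_+)t_0+o_*(1)\big),\qquad
\frac{y-Q_e^\eps}{\eps}=M_e\zeta-t_0G_e(y_+)+o_*(1).
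\]

From then on the solution converges to an inner orbit over $y_+$. Its starting point differs from that of the claimed orbit by $o_*(1)e^{-\Re\lambda(y_+)t_0}$ in $x$, and by $o_*(1)$ in $\tilde y$. Up to any fixed time, the inner flow magnifies differences in $x$ by at most $Ce^{\Re\lambda(y_+)t_0}$. Letting $t_0\to\infty$ completes the proof.
\end{proof}

\subsection{Passage through the Fold of Cycles}

Drop the remainders in \eqref{eq:normal}, and treat $\varphi=\eps\theta$ as one more slow variable:
\begin{equation}\label{eq:trunc}
\dot R=Up,\qquad \dot Y=\eps G,\qquad \dot\varphi=\eps\omega.
\end{equation}
For a small $\delta_0$, let $\Sigma_{\rm in}$ be the section $\{R=-\delta_0\}$ in case (F), and $\{Y_2=-\delta_0\}$ in case (N). In case (N) we orient $Y_2$ so that $G_2>0$. We start on $\Sigma_{\rm in}$ with $\varphi=0$.

The \emph{data} consist of $Y_\perp$ in case (F) or $R$ in case (N), together with $q=p/\eps$ and a parameter $\tau$ that replaces $\eps$ by $\eps(1+\tau)$. The \emph{singular data} are those of $\sigma_c$, with $q=q_0:=-G_1/(2RU)$ and $\tau=0$. The \emph{singular passage} follows the averaged flow to the fold; it does not depend on $q$ or $\tau$.

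\begin{lemma}\label{l:fold}
Let $\delta_0$ and $R_0$ be small. Take real data, with $\tau=0$, that tend to the singular data as $\eps\to0$. On the complex ball of radius $\eps^{1/4}$ about these data, the solution of \eqref{eq:trunc} can be continued along a path in complex time to $R=R_0$, and:
\begin{enumerate}[(a)]
\item The final value of $(Y,\varphi)$ is holomorphic in the data. It converges, with its first derivatives, to that of the singular passage, which is analytic.
\item At each point of the path, $\varphi$ has bounded derivatives with respect to the data. For data within $\mathcal O(\eps)$ of the centre, the direction of the path has argument $o(1)$. We have $p=\mathcal O(\eps^{1/5})$ until $R=\eps^{1/10}$, and $p=R^2(1+o(1))$ afterwards.
\item There is $N_0$, independent of $N$, such that continuous forcing terms of size $\eps^{N_0+j}$, added along the path, change $(R,Y,\varphi)$ by $\mathcal O(\eps^j)$ until $R=\eps^{1/10}$.
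\end{enumerate}
\end{lemma}

\begin{proof}
All bounds below are unaffected by complex forcing terms of size $\eps^{N_0}$, regarded as functions of the path parameter, if $N_0$ is large. Multiply a given forcing by a complex number. The solution is holomorphic and bounded in this number, so the Schwarz lemma gives (c). We omit the forcing from the notation.

\medskip\noindent\emph{Case (F).} Use the real variable $R$ as the path parameter. With $\beta=(1+\tau)G_1/U$,
\[
\frac{dp}{dR}=2R+\frac{\eps\beta}{p},\qquad \frac{d(Y,\varphi)}{dR}=\frac{\eps(1+\tau)(G,\omega)}{Up}.
\]
Let $\beta_0>0$ be the value of $\beta$ at the origin. The Airy solution of the Riccati equation at a fold \cite{MR} provides a positive solution $\mathsf p(\varrho)$ of $\mathsf p'=2\varrho+\beta_0/\mathsf p$ on $\R$, with $\mathsf p\sim\beta_0/(2|\varrho|)$ as $\varrho\to-\infty$. It is increasing, since $\mathsf p''=2$ at any zero of $\mathsf p'$ and $\mathsf p\to0$ at $-\infty$. Hence $\mathsf p\asymp(1+|\varrho|)^{-1}$ for $\varrho\le0$, and $\mathsf p\asymp(1+\varrho)^2$ for $\varrho\ge0$.

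Put $\varrho=\eps^{-1/3}R$ and $p=\eps^{2/3}\mathsf p(\varrho)(1+\chi)$. Then
\[
\frac{d\chi}{d\varrho}=-\frac{\mathsf p'}{\mathsf p}\chi+\frac{\beta-\beta_0-\beta_0\chi}{\mathsf p^2(1+\chi)}.
\]
While $|\beta-\beta_0|$ is small, the disc $|\chi|\le\frac14$ is forward invariant, and it contains the initial value. Therefore
\[
|\eps/p|\le C(|R|+\eps^{1/3})\quad(R\le0),\qquad |\eps/p|\le C\eps(R+\eps^{1/3})^{-2}\quad(R\ge0).
\]
Thus $(Y,\varphi)$ changes by $\mathcal O(\delta^2+\eps^{2/3})$ on $[-\delta,R_0]$, for every $\delta\le\delta_0$. Taking $\delta=\delta_0$ shows that $\beta$ does stay near $\beta_0$, for all data in a \emph{fixed} complex ball.

On $[-\delta_0,-\delta]$, Tikhonov's theorem gives uniform convergence to the averaged flow. Letting $\delta\to0$, we obtain uniform convergence on the fixed ball. Cauchy's estimates for $Y$, $\varphi$ and $\chi$ now give (a) and (b).

\medskip\noindent\emph{Case (N).} Rescale $Y_2$ so that $G_2=U$ at the origin, and use $s=Y_2$ as time. With $\tilde U=U/G_2$ and $H=G_1/G_2$,
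\begin{equation}\label{eq:node}
R_s=q\tilde U,\qquad \eps q_s=2Rq\tilde U+H,\qquad H=as+bR+\mathcal O(s^2+R^2+|Y_1|+\eps),
\end{equation}
and $\varphi_s$ is bounded. The weak and strong eigendirections are $R=\gamma s$ and $R=\nu\gamma s$, where $\gamma>0$, $a=2\nu\gamma^2$ and $b=-2(1+\nu)\gamma$.

Put $\sigma=|s|+\sqrt\eps$. There is an approximate weak canard $(R_w,q_w)$, with $R_w=\gamma s+\mathcal O(\sigma^2)$ a polynomial in $(s,\eps)$. It satisfies the first equation of \eqref{eq:node} exactly and the second up to $\mathcal O(\sigma^{\nu+2})$. Indeed, give $s$ weight $1$ and $\eps$ weight $2$. Each correction to $R_w$ is found by inverting $\eps\partial_s^2-2\gamma(s\partial_s-\nu)$ on homogeneous polynomials. This operator is triangular, with diagonal entries $2\gamma(\nu-i)\neq0$, $i=0,1,\dots$

While $\rho=R-R_w$ is $\mathcal O(\sigma)$ and $\chi=q-q_w$ is bounded, they satisfy
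\begin{equation}\label{eq:dev}
\begin{aligned}
\rho_s&=(1+\mathcal O(\sigma))\chi+\mathcal O(\rho),\\
\eps\chi_s&=\big(2\gamma s+2\rho+\mathcal O(\sigma^2)\big)\chi-\big(2\gamma\nu+\mathcal O(\sigma)\big)\rho+\mathcal O(\sigma^{\nu+2}).
\end{aligned}
\end{equation}

\emph{Step 1: approach to the node.} Let $A=\rho/|s|^\nu$, $D=\chi/|s|^{\nu-1}+\nu A$ and $\nu'=\min(1,\nu-1)$. The node is analytically linearizable, since $\nu\notin\mathbb N$. Along $\sigma_c$ we therefore have $D\to0$ and $A\to d$ as $s\uparrow0$, and $d\ne0$ by (N). For $-\delta_0\le s\le-K\sqrt\eps$, and while $A$ and $D$ are bounded, \eqref{eq:dev} gives
\[
|s|A_s=D+\mathcal O(|s|),\qquad \eps(1+\tau)D_s=-2\gamma|s|D+\mathcal O\big(|s|^{1+\nu'}+\eps/|s|\big).
\]
For large $K$ it follows that $D=\mathcal O(|s|^{\nu'}+\eps/s^2)$, apart from an initial layer of width $\mathcal O(\eps)$. Hence, for any $\delta\le\delta_0$, the function $A$ changes by $\mathcal O(\delta^{\nu'}+K^{-2})+o(1)$ on $[-\delta,-K\sqrt\eps]$. For small $\delta_0$, this keeps $A$ and $D$ bounded for all data in a fixed complex ball. On $[-\delta_0,-\delta]$, Tikhonov's theorem applies as before.

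\emph{Step 2: the linear regime.} For the rest of this proof, put
\[
L=\log(1/\eps),\quad t=s/\sqrt\eps,\quad r=R/\sqrt\eps,\quad \hat y=Y_1/\eps.
\]
Let $(\hat\rho,\hat\upsilon)$ be the deviation of $(r,\hat y)$ from the weak canard. For $|t|,|r|,|\hat y|\le L^2$,
\begin{equation}\label{eq:scaled}
(1+\tau)r_t=(r^2+\hat y)(1+o(1)),\qquad \hat y_t=at+br+o(1),
\end{equation}
where the $o(1)$ terms and their first derivatives are $\mathcal O(\eps^{1/3})$. Consequently,
\begin{equation}\label{eq:scaleddev}
(1+\tau)\hat\rho_t=(2\gamma t+\hat\rho)\hat\rho+\hat\upsilon+E_1,\qquad \hat\upsilon_t=b\hat\rho+E_2,
\end{equation}
with $E_j=o(1)(|\hat\rho|+|\hat\upsilon|)+\mathcal O(\eps^{\nu/2})$.

Consider first the real solution at the centre of the ball. By Step 1, $\eps^{(1-\nu)/2}(\hat\rho,\hat\upsilon)$ is bounded on compact $t$-intervals. The first component of any limit solves Hermite's equation $\hat\rho_{tt}=2\gamma(t\hat\rho_t-\nu\hat\rho)$, and is asymptotic to $d|t|^\nu$ as $t\to-\infty$. It is therefore a non-zero multiple of the Hermite function $H_\nu(-\sqrt\gamma\,t)$. As $t\to+\infty$, this function is asymptotic to a non-zero constant times $t^{-\nu-1}e^{\gamma t^2}$, because $\nu\notin\mathbb N$ \cite[Section 10.6]{Lebedev}.

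Thus, at $t=K$ with $K$ large, we have $|\hat\rho|\asymp\eps^{(\nu-1)/2}$ and $|\hat\upsilon|<|\hat\rho|$. While $r\ge0$ we have $2\gamma t+\hat\rho\ge\gamma t-1$. So \eqref{eq:scaleddev} preserves the cone $|\hat\upsilon|\le|\hat\rho|$, and in this cone
\begin{equation}\label{eq:growth}
(\log|\hat\rho|)_t=2\gamma t+\hat\rho+\mathcal O(1)=\gamma t+r+\mathcal O(1).
\end{equation}
Let $\alpha=\min(\frac1{40},\frac{\nu-1}4)$, and let $t_1$ be the time after $K$ at which $|\hat\rho|=\eps^\alpha$. Then $\gamma t_1^2=(\frac{\nu-1}2-\alpha)L+\mathcal O(\sqrt L)$.

For complex data in a small fixed ball, Step 1 and Gronwall's inequality give, on $[K,t_1]$,
\[
|\hat\rho|+|\hat\upsilon|\le C\eps^{(\nu-1)/2}e^{\gamma t^2(1+2|\tau|)+Ct}\le1.
\]
So the solution is holomorphic on that ball up to $t_1$. The value $\varphi(t_1)$ converges uniformly to the singular value, because the interval $-\delta\le s\le\sqrt\eps\,t_1$ contributes only $\mathcal O(\delta)+o(1)$. By the Schwarz lemma, data within $\eps^{1/4}$ of the centre give values of $(r,\hat y)$ at $t_1$ within $\mathcal O(\eps^{1/4})$ of the real ones.

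\emph{Step 3: escape.} We claim that the real solution reaches $r=L$ at a time $t_2=\mathcal O(\sqrt L)$, with $r\ge-C\sqrt L$ and $\hat y=\mathcal O(L)$ on the way, and that
\begin{equation}\label{eq:escape}
\int_{t_1}^{t_2}\max(r,0)\,dt\le\alpha L+\mathcal O(\sqrt L).
\end{equation}
If $\hat\rho>0$, this follows by integrating \eqref{eq:growth}, and then the equation for $\hat y$.

If $\hat\rho<0$, then \eqref{eq:growth} gives the same bounds until $r=0$. At that time $\hat y=-\gamma^2t^2+\mathcal O(t)$, so $r$ becomes negative. Put $c_1=a/(4|b|)$. As long as $r\le c_1t$, we have $\hat y_t\ge at/2$. Also $r_t>0$ whenever $r^2>-\hat y$, so $r\ge-C\sqrt L$. Once $\hat y\ge1$, we have $r_t\ge(1+r^2)/2$. Hence $r$ returns to $0$ within time $\mathcal O(\sqrt L)$, necessarily with $\hat y\ge0$.

It then reaches $c_1t$ within time $\mathcal O(1)$, which adds $\mathcal O(\sqrt L)$ to \eqref{eq:escape}. After that, $r_t\ge r^2/4$ and $\hat y_t\ge-Cr$ as long as $\hat y\ge-r^2/2$. These inequalities give $\hat y\ge-C\log L$, whereas $r^2\geq cL$. So they persist until $r=L$, and this last part adds $\mathcal O(\log L)$ to \eqref{eq:escape}. The claim follows.

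By \eqref{eq:scaled} and \eqref{eq:escape}, the linearized flow on $[t_1,t_2]$ has norm at most
\[
\exp\int_{t_1}^{t_2}\big(2\max(r,0)+C\big)\,dt\le\eps^{-2\alpha-o(1)}.
\]
Since $\frac14-2\alpha>\frac16$, all solutions from the ball of radius $\eps^{1/4}$, or any fixed multiple of it, stay within $\eps^{1/6}$ of the real solution up to $t_2$.

\emph{Step 4: exit.} Now use $R$ as the path parameter. Go along the segment from $R(t_2)$ to $2\sqrt\eps L$, and then along the real axis to $R_0$. Initially $Y_1=\mathcal O(\eps L)$ and $s=\mathcal O(\sqrt{\eps L})$. While $|p-R^2|\le|R|^2/2$, we have $G_1=\mathcal O(R)$, and so
\[
dY_1/dR=\mathcal O(\eps/R),\qquad d(s,\varphi)/dR=\mathcal O(\eps/R^2).
\]
Thus $Y_1$ remains $\mathcal O(\eps L)$, which gives $p=R^2(1+o(1))$. Moreover, $s$ and $\varphi$ change by $\mathcal O(\sqrt\eps/L)$.

At every point of the path after $t_1$, therefore, $Y$ and $\varphi-\varphi(t_1)$ are $\mathcal O(\sqrt{\eps L})$ on a ball of radius $2\eps^{1/4}$. By Cauchy's estimates, their derivatives are $\mathcal O(\eps^{1/4}\sqrt L)$ on the ball of radius $\eps^{1/4}$. Together with Step 2, this proves (a) and (b).
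\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $N\ge5(N_0+5)$. For the moment, replace $Y_\eps$ in the definition of $\eta$ by an arbitrary real base point $Y^-$ that tends to $y_-$ as $\eps\to0$. Put $Y^+=Q_e^\eps(Y^-)$ and $\Omega_1=\Psi^\eps(Y^-)/\eps$.

\emph{From $\Sigma$ to the fold.} By Lemma \ref{l:silent}, the orbit from $(\vartheta,\eta,u)$ follows an inner orbit over $y_+$ whose data at the cycle are $(\Theta_+(W),\xi)$, with $W$ and $\xi$ as in \eqref{eq:T}. In the normal coordinates along $\sigma_c$, compare it with the solution of
\[
\dot\theta=\omega(Y,\eps),\qquad \dot Y=\eps G(Y,\eps),\qquad (\theta,Y)(t_\eps)=(\Theta_+(W),\,Y^++\eps\xi).
\]
At time $t_\eps+t_0$, the two solutions differ by $\eps\,o_*(1)$ in $(Y,\varphi)$. Afterwards $|v|\le Ce^{-c(t-t_\eps)}+C\eps^N$. By Gronwall's inequality, they differ by $o(\eps)$ up to any fixed slow time before the fold. Along the comparison solution, $\Im Y/\eps$ and $\Im\theta$ are bounded by a constant times the width of our complex neighbourhood. So the orbit stays in the domain of the coordinates.

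Before it reaches $\Sigma_{\rm in}$, the orbit spends a slow time of order one in both coordinate systems, at distance $\mathcal O(\eps)$ from the cycles. By Lemma \ref{l:normal}, the transition between them has the form
\[
\theta\mapsto\theta+c_0(Y)+\mathcal O(\eps),\qquad Y\mapsto Y+\eps c(Y)+\mathcal O(\eps^2).
\]
In the coordinates near $\Gamma_-$, contraction gives $v=\mathcal O(\eps^N)$. The equation $\dot p=2RUp+\eps G_1+\mathcal O(\eps^N)$ then gives $q=q_0(Y)+\mathcal O(\eps)$.

Define $(Q_c^\eps,\Phi^\eps)(Y)$, for $Y$ near $y_+$, as follows. Follow the truncated system from $(Y,\varphi=0)$. Apply the transition above without its error terms, at the moment when the resulting point with $q=q_0$ lies on $\Sigma_{\rm in}$. Then follow \eqref{eq:trunc} to $R=R_0$ and record $(Y,\varphi)$. The first part of this construction is analytic in $(Y,\eps)$ at $\eps=0$. By Lemma \ref{l:fold}(a),
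\begin{equation}\label{eq:lin}
(Q_c^\eps,\Phi^\eps)(Y^++\eps\xi)=(Q_c^\eps,\Phi^\eps)(Y^+)+\eps(M_c\xi,\ell_c\xi)+o(\eps).
\end{equation}

The true orbit meets $\Sigma_{\rm in}$ at a time with small imaginary part. Its data there differ from those in this construction by $o(\eps)$ in $(Y,\varphi)$ and by $\mathcal O(\eps)$ in $q$. The final value has derivative $o(1)$ with respect to $q$. So the solution of \eqref{eq:trunc} with the true data ends at $\theta=\vartheta'$ and $Y=Q_c^\eps(Y^+)+\eps\eta'$, where
\begin{equation}\label{eq:out}
\vartheta'=\Theta_+(W)+\ell_c\xi+\Phi^\eps(Y^+)/\eps+o(1),\qquad \eta'=M_c\xi+o(1).
\end{equation}

\emph{Through the fold.} We compare the true orbit with this solution. The true data on $\Sigma_{\rm in}$ are holomorphic in $(\vartheta,\eta,u)$, real on real points, and vary by $\mathcal O(\eps)$. By Lemma \ref{l:fold}(b), after thinning our neighbourhood, the truncated solution has small $\Im\theta$ along the whole path.

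As long as the true orbit stays close to it, and until $R=\eps^{1/10}$, we have $\mm=\mathcal O(\eps^{1/5})$ and $v=\mathcal O(\eps^{N/5})$. Passing to the path parameter costs at most a factor $\eps^{-3}$. The remainders in \eqref{eq:normal} thus act as a forcing of size $\mathcal O(\eps^{N_0+2})$. By Lemma \ref{l:fold}(c), the two solutions differ by $\mathcal O(\eps^2)$ in $(R,Y,\varphi)$. This closes the bootstrap.

For $\eps^{1/10}\le R\le R_0$, contraction gives $v=\mathcal O(R^{2N})$. Let $\Delta\theta$ and $\eps\Delta\tilde Y$ be the differences between the two solutions at equal $R$. Then
\[
\Big|\frac{d}{dR}(\Delta\theta,\Delta\tilde Y)\Big|\le C\eps R^{-4}|\Delta\tilde Y|+CR^{2N-4},
\]
and so $(\Delta\theta,\Delta\tilde Y)=\mathcal O(R^{2N-3})+o(1)$.

Take any sequence $\eps\to0$ along which $\vartheta'$ converges modulo $2\pi$. A subsequence of the true orbits, with $\tilde Y$ measured from the endpoint of the truncated solution, converges locally uniformly on $(0,R_0]$ to an inner orbit. By the last estimate, this orbit satisfies \eqref{eq:family} with $\vartheta=\lim\vartheta'$, and Lemma \ref{l:exit} identifies it. Hence the true orbit returns with coordinates $(\vartheta',\eta',0)+o(1)$, where $\eta'$ is measured from
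\[
Q^\eps(Y^-):=Q_c^\eps(Q_e^\eps(Y^-)).
\]

This is the first return to $\Sigma$. Indeed, the past of each orbit \eqref{eq:family} lies in $R<R_0$, so these orbits meet the curve $(\theta_*,v_*)$ only once. The rest of the singular burst is disjoint from that curve, and $\Sigma$ is a small neighbourhood of it.

\emph{Closing the loop.} Choose a norm in which $\|DQ(y_-)\|<1$. By Lemmas \ref{l:silent} and \ref{l:fold}(a), we have $Q^\eps(Y^-)\to y_-$ and $DQ^\eps(Y^-)\to DQ(y_-)$ whenever $Y^-\to y_-$. So $Q^\eps$ is a uniform contraction of a small fixed ball about $y_-$. Let $Y_\eps$ be its fixed point, which tends to $y_-$, and set
\[
\eps\,\Omega(\eps)=\big(\Psi^\eps(Y_\eps),\ \Phi^\eps(Q_e^\eps(Y_\eps))\big).
\]
With $Y^-=Y_\eps$, formula \eqref{eq:out} is \eqref{eq:T}. The convergence is uniform on a complex neighbourhood, which proves (i).

Our estimates hold for every choice of $Y^-\to y_-$. Arguing by contradiction, we find a fixed ball on which the slow component of $\Pi_\eps$ is $Q^\eps+\mathcal O(\eps)$ and the $u$-component is smaller than $\delta'$. Thus the slow coordinate $\eta$ and its image $\eta'$ satisfy $\|\eta'\|\le c\|\eta\|+C$ with $c<1$. This proves (ii) and the invariance of $\Sigma$.

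Finally, the derivative with respect to $\tau$ at $\tau=0$ is $\eps\partial_\eps$. By Lemma \ref{l:fold}(a) and the analyticity of the other maps in $\eps$, the derivative $\eps\partial_\eps(Q^\eps,\Psi^\eps,\Phi^\eps)$ tends to zero. Hence $\eps\partial_\eps Y_\eps\to0$ and $\eps\partial_\eps(\eps\Omega)\to0$, while $\eps\Omega\to\varpi$. Since $d\Omega/d(1/\eps)=\eps\Omega-\eps\partial_\eps(\eps\Omega)$, we obtain (iii). \qed

%-----------------------------------------------------------
\section{Discussion}\label{sec:disc}

\subsection{Summary of Main Results}

We have determined the singular limit of the return map for elliptic and amplitude-modulated bursting. The averaged flows contribute only the linear coefficients $M_e,\ell_e,M_c,\ell_c$ and the two rotating angles. All nonlinear terms come from the two jumps. They are present because the focus and the cycle each have an approximate rotational symmetry, and the two symmetries need not agree along the orbits that connect them. The resulting phase dynamics is of order one in the singular limit, and can be computed from the $\eps$-independent systems \eqref{eq:inner}.

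\subsection{Relation to Prior Studies}

Toral folded singularities and the singular AMB are due to Vo \cite{Vo}, whose averaging transformation corresponds to the lowest orders of Lemma \ref{l:normal}. Passage through a regular fold of cycles has been analysed by blow-up when the rotation is on an intermediate time-scale \cite{JKK}. The Hermite equation along the weak canard is classical \cite{Benoit,SW}, and the use of a global return into the funnel comes from the theory of mixed-mode oscillations \cite{BKW}. For the present problem, these passages had to be controlled to relative accuracy $o(\eps)$, including the accumulated phase.

The classification of solid-torus maps by the degree of a limiting circle map is due to Turaev and Shilnikov \cite{TS}, who found it at the disappearance of a saddle-node periodic orbit. The degree-zero case was realized in slow/fast systems in \cite{SST}. The alternative between a torus and a horseshoe in the conceptual model of \cite{SS} has the same form as ours, and Theorem \ref{thm:main} derives such a reduction from the equations of the burster itself. The conversion of small kicks into large phase shifts is the mechanism of shear-induced chaos \cite{WY,LY}.

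\subsection{Open Problems}

Proposition \ref{p:canon} gives AMB attractors that are not tori for any small $\eps$. In such systems, the torus doubling conjectured in \cite{Vo} has no globally attracting torus to start from. We have not, however, analysed the transitions themselves. They occur when $\nu$ is near an integer or the return lands near the strong canard, and Assumption \ref{a:active} excludes both situations.

We have also not treated bursts whose delay is ended by a buffer point, nor verified our assumptions or evaluated $h'_{\min}$ for the Politi--H\"ofer model. For $n=2$, our chaos is topological. Whether it is carried by attractors with SRB measures is open, and the $C^r$ convergence in Theorem \ref{thm:main} is a first step towards the theory of \cite{WY}.

\end{document}
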